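\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\bf \Large Twisted Self-duality at Finite Action}

\vspace*{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace*{1cm}
{\bf \large Abstract}
\end{center}

\noindent
We study smooth, finite-action solutions on $\R^4$ of the $su(2)\oplus su(2)$ twisted self-dual equation of Berman and Schettini Gherardini. The known examples consist of two copies of one instanton. We give a rational solution of charge $-1$ that is neither self-dual nor anti-self-dual, and then reduce the equation to the hyperbolic plane to construct infinite-dimensional families of solutions in every topological sector. For charge $k\geq0$, every action allowed by the Bogomol'nyi bound occurs. For $k<0$, every action above an explicit threshold occurs, but the bound cannot be approached. In particular, the anti-instanton solution left open in the original work does not exist. Finally, we show that the only non-flat finite-action solutions that also obey the Yang-Mills equations, as required in the reduction of $E_7$ exceptional field theory, are pairs of identical instantons.

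\section{Introduction}

Self-dual Yang-Mills fields on $\R^4$ are very rigid \cite{BPST,ADHM}. Their action is fixed by their topological charge, and at each charge they depend on finitely many parameters. When the colour space carries an involution $\mathcal J$, self-duality can be replaced by the \emph{twisted} condition $\mathcal F=*\mathcal J\mathcal F$, familiar from supergravity \cite{CJLP}. It is natural to ask how much of the rigidity survives.

Berman and Schettini Gherardini \cite{BSG} took up the case of $su(2)\oplus su(2)$, with $\mathcal J$ exchanging the two blocks (see also section 2.4 of \cite{Thesis}). Here one looks for two $su(2)$ connections $A,\bar A$ whose curvatures obey
\begin{align}
F=*\bar F\, . \label{TSD}
\end{align}
Writing $F^\pm=\frac12(F\pm *F)$, this says that
\begin{align}
\bar F^+=F^+\, ,\qquad \bar F^-=-F^-\, , \label{modes}
\end{align}
so $F^+$ and $F^-$ are the two eigenmodes of $\mathcal J$. In \cite{BSG} the case $F^-=0$ was solved by taking $A=\bar A$ to be an instanton, and the case $F^+=0$ was left open. For the mixed case, an electric-magnetic pair with spatially constant field strength, and so infinite action, was considered. To our knowledge, the diagonal instantons are the only non-flat smooth solutions of finite action on record. The difficulty is an old one, since the dual of a non-abelian curvature need not be a curvature \cite{GuYang,WuYang,DT}.

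Let $S$ and $k$ be the action and charge of one block, normalised so that the basic instanton has $S=k=1$. We will prove the following for smooth solutions of \eqref{TSD} on $\R^4$ with finite action.
\begin{itemize}
\item[(I)] \emph{For every integer $k$ and every real $S>S_k$, there is an infinite-dimensional family of gauge-inequivalent solutions with charge $k$ and action $S$, in which both eigenmodes are non-zero. For $k\ge0$ the threshold is $S_k=k$, which is optimal. For $k<0$ it is the integral \eqref{Sk}, which obeys $S_k<21|k|$ and $S_{-1}=\frac{29}{3}-2\pi$.}
\item[(II)] \emph{Every solution with $F^+=0$ is flat. Moreover, for each $k<0$ there is a $\delta_k>0$ such that all solutions of charge $k$ have $S\geq |k|+\delta_k$.}
\item[(III)] \emph{If $A$ and $\bar A$ also obey the Yang-Mills equations, then either both are flat, or $A=\bar A$ is a self-dual instanton.}
\end{itemize}
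By an infinite-dimensional family we mean one that contains smooth families with arbitrarily many parameters.

We begin with the simplest new solution, which is rational. Then we dimensionally reduce \eqref{TSD} with Witten's ansatz \cite{Witten}, and find a system containing a free function. Following this, we use the free function to prove (I). Finally we turn to the full dynamics and obtain (III) and the first part of (II). The second part of (II) needs a compactness argument, which is given in the appendix.

\section{A Twisted Anti-instanton}

This section fixes our conventions and presents a first solution in which both eigenmodes contribute.

\subsection{Action and Charge}

We regard $su(2)$-valued forms as three-vectors in colour space, and combine the dot and cross products with the wedge product, so that $F=dA+\frac12A\times A$. The orientation is $\epsilon_{1234}=1$. The self-dual 't Hooft symbols are $\eta^a_{ij}=\epsilon_{aij}$, $\eta^a_{i4}=-\eta^a_{4i}=\delta^a_i$, and the anti-self-dual symbols $\bar\eta^a$ have the opposite sign whenever an index is $4$. As $4\times4$ matrices, both sets obey
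\begin{align}
\eta^a\eta^b=-\delta^{ab}-\epsilon^{abc}\eta^c\, . \label{quat}
\end{align}
With $|F|^2=\frac12F_{\mu\nu}\cdot F_{\mu\nu}$, we define
\begin{align}
S=\frac{1}{16\pi^2}\int|F|^2\, ,\qquad k=\frac1{16\pi^2}\int F^a\wedge F^a\, ,\qquad\text{so that}\qquad S\pm k=\frac1{8\pi^2}\int|F^\pm|^2\, . \label{Sandk}
\end{align}
The charge is an integer whenever $S$ is finite \cite{Uhl85}. By \eqref{modes}, the two blocks have the same $S$ and the same $k$. The Bogomol'nyi bound is $S\geq|k|$, and both eigenmodes are present exactly when $S>|k|$.

Equation \eqref{TSD} is conformally invariant. It is gauge invariant only when the \emph{same} transformation acts on both blocks, so $A$ and $\bar A$ must be shown to be smooth in a common gauge.

\subsection{The Spherically Symmetric Solution}

Let $\tau=\log|x|$, and let $\vartheta^a=2\bar\eta^a_{\mu\nu}x_\nu\,dx_\mu/x^2$, which is a flat connection away from the origin. We take $A=f(\tau)\vartheta$ and $\bar A=\bar f(\tau)\vartheta$. Then
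\begin{align}
F=\dot f\,E-2f(1-f)\,M\, ,\qquad E=d\tau\wedge\vartheta\, ,\qquad M=\tfrac14\vartheta\times\vartheta\, .
\end{align}
By symmetry it is enough to evaluate at a point on the $x_4$ axis, where one finds $*E=M$, $E\perp M$ and $|E|^2=12/|x|^4$. Hence \eqref{TSD} becomes
\begin{align}
\dot f=-2\bar f(1-\bar f)\, ,\qquad \dot{\bar f}=-2f(1-f)\, .
\end{align}
Setting $f=\frac12(1+p-q)$ and $\bar f=\frac12(1+p+q)$, we get
\begin{align}
\dot p=p^2+q^2-1\, ,\qquad \dot q=-2pq\, ,
\end{align}
which conserves $q(3p^2+q^2-3)$. The vacua $(p,q)=(\pm1,0)$ lie on the zero level set, which is the union of a line and an ellipse. The line $q=0$ gives the diagonal instanton in singular gauge. The ellipse joins the same vacua in the opposite direction, through $p=\tanh2\tau$, $q=\sqrt3/\cosh2\tau$. Restoring a size $\rho$, this reads:
\begin{align}
A^a_\mu=2\bar\eta^a_{\mu\nu}x_\nu\,\frac{x^2-\sqrt3\,\rho^2}{(x^2)^2+\rho^4}\, ,\qquad
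\bar A^a_\mu=2\bar\eta^a_{\mu\nu}x_\nu\,\frac{x^2+\sqrt3\,\rho^2}{(x^2)^2+\rho^4}\, . \label{rational}
\end{align}
Both potentials are smooth on all of $\R^4$. Their charge and action are
\begin{align}
k=-6\int_0^1f(1-f)\,df=-1\, ,\qquad S=\frac34\int(\dot p^2+\dot q^2)\,d\tau=\frac34\Big(\frac83+4\Big)=5\, .
\end{align}
Hence, negative charge is compatible with twisted self-duality.\footnote{In terms of $B=\frac12(\bar A+A)$ and $\Phi=\frac12(\bar A-A)$, equation \eqref{TSD} reads $(F_B+\frac12\Phi\times\Phi)^-=0=(D_B\Phi)^+$. This differs from one of the Kapustin-Witten systems \cite{KW} by the sign of the quadratic term and the absence of the condition $D_B^*\Phi=0$. Rational, rotationally invariant solutions of the Kapustin-Witten equations were obtained from a similar ansatz by He \cite{He}. Those solutions are singular.}

\section{Dimensional Reduction to the Hyperbolic Plane}

To reach other charges we keep only the rotations of $\R^3$. We first recall the standard reduction of \cite{Witten}, and then apply it to the twisted equation.

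\subsection{The Standard Ansatz}

Write $t=x_4$, $r=|\vec x|$ and $n=\vec x/r$. Away from the axis $r=0$, flat space is conformal to $H^2\times S^2$, with area forms $\omega_H=dr\wedge dt/r^2$ and $\omega_S$. We let $i$ act as $n\times$ on colour vectors orthogonal to $n$, and put $w=n\times dn$. The ansatz is
\begin{align}
A=\alpha\,n+(\varphi-1)\,w\, , \label{Wansatz}
\end{align}
where $\alpha$ is a real one-form and $\varphi$ is a complex function on $H^2$. The connection $-w$ has curvature $-n\,\omega_S$, and its covariant exterior derivative annihilates $n$ and $w$. With $D\varphi=d\varphi+i\alpha\varphi$ and $*_{S^2}w=-iw$, this gives
\begin{align}
F&=n\,\big[d\alpha+(|\varphi|^2-1)\,\omega_S\big]+D\varphi\wedge w\, , \label{Fred}\\
*F&=n\,\big[(*d\alpha)\,\omega_S+(|\varphi|^2-1)\,\omega_H\big]+(i*D\varphi)\wedge w\, ,
\end{align}
where the stars on the right are those of $H^2$. A colour rotation about $n$ through an angle $\gamma$ acts as $(\alpha,\varphi)\to(\alpha-d\gamma,e^{i\gamma}\varphi)$.

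We will use the disc coordinate
\begin{align}
z=\frac{1-r-it}{1+r+it}=e^{-\sigma+i\theta}\, ,\qquad \tanh\sigma=\frac{2r}{1+r^2+t^2}\, ,\qquad \tan\theta=\frac{-2t}{1-r^2-t^2}\, . \label{disc}
\end{align}
The metric of $H^2$ is $(d\sigma^2+d\theta^2)/\sinh^2\sigma$, with $*d\theta=d\sigma$ and $*d\sigma=-d\theta$. The axis is at $\sigma=0$. The centre of the disc is at $\sigma=\infty$, and corresponds to the two-sphere $\Sigma=\{r=1,\,t=0\}$.

\subsection{Reduction of the Twisted Self-dual Equation}

Let $\bar A$ be of the same form, with fields $(\beta,\psi)$. Then \eqref{TSD} is equivalent to
\begin{align}
*d\alpha=|\psi|^2-1\, ,\qquad *d\beta=|\varphi|^2-1\, ,\qquad D\varphi=i*D\psi\, . \label{vortex}
\end{align}
For equal blocks these are Witten's vortex equations. Instead, we choose
\begin{align}
\varphi&=R\, , & \alpha&=m\,(d\theta-\sin\chi\,d\sigma)\, ,\nonumber\\
\psi&=R\,e^{i\chi}\, , & \beta&=m\,(d\theta+\sin\chi\,d\sigma)-d\chi\, , \label{ansatz}
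\end{align}
where $m$, $R>0$ and $\chi$ are real functions of $\sigma$. From now on a dot denotes $d/d\sigma$. Suppose that
\begin{align}
\dot m=\frac{1-R^2}{\sinh^2\sigma}\, ,\qquad \dot R=-mR\cos\chi\, . \label{ODE}
\end{align}
Since $d\alpha=d\beta=\dot m\,d\sigma\wedge d\theta$, the first of these gives the first two equations of \eqref{vortex}. The second gives
\begin{align}
D\varphi=mR\,\big(i\,d\theta-e^{i\chi}d\sigma\big)\, ,\qquad D\psi=mR\,\big(ie^{i\chi}d\theta-d\sigma\big)\, , \label{Dphi}
\end{align}
and so $D\varphi=i*D\psi$. Hence, \eqref{ODE} implies twisted self-duality, and \emph{no equation is imposed on the angle $\chi(\sigma)$}. Ordinary self-duality is the choice $\chi=0$.

It will also be useful to take $y=\coth\sigma\in(1,\infty)$ as the variable, with a prime for $d/dy$. Where $m\neq0$, the system becomes
\begin{align}
R^2=1+m'\, ,\qquad \cos\chi=\frac{(y^2-1)\,m''}{2m\,(1+m')}\, . \label{yform}
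\end{align}
Thus any $m(y)$ gives a local solution, provided that $1+m'>0$ and the second expression lies in $(-1,1)$.

\subsection{Regularity}
\label{sec:reg}

We now show that a smooth solution of \eqref{ODE} on $(0,\infty)$ defines smooth potentials on $\R^4$ if it obeys (a), together with either (b) or (c):
\begin{itemize}
\item[(a)] At $\sigma=0$ the three functions are analytic, $m$ and $\chi$ are odd, $R$ is even and $R(0)=1$.
\item[(b)] As $\sigma\to\infty$, $m$ tends to an integer $k\neq0$. For large $\sigma$, $\chi$ equals the constant $\chi_\infty$, which is $0$ for $k>0$ and $\pi$ for $k<0$.
\item[(c)] The three functions are smooth in $\xi=|z|^2$ up to $\xi=0$, where $m=0$.
\end{itemize}

\subsubsection*{The Axis}

With $\varphi=\varphi_1+i\varphi_2$, the Cartesian form of \eqref{Wansatz} is
\begin{align}
A=\frac{\varphi_1-1}{r^2}\,\vec x\times d\vec x-\frac{\varphi_2}{r}\,d\vec x+\frac{r\alpha_r+\varphi_2}{r^3}\,\vec x\,(\vec x\cdot d\vec x)+\frac{\alpha_t}{r}\,\vec x\,dt\, .
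\end{align}
The four coefficients are smooth in $(r^2,t)$ if $\varphi_1,\alpha_r$ are even in $r$, if $\varphi_2,\alpha_t$ are odd, and if $\varphi_1=1$ and $\alpha_r+\partial_r\varphi_2=0$ at $r=0$. By \eqref{disc}, $\sigma$ is odd in $r$ and $\theta$ is even, so (a) gives the required parities for both blocks. On the axis we have $\varphi=\psi=1$, $\alpha_r=0=\partial_r\varphi_2$ and $\beta_r=-\partial_r\chi=-\partial_r\psi_2$. Hence $A$ and $\bar A$ are both smooth there.

\subsubsection*{The Two-sphere}

In case (c), $m/\xi$ is smooth. So are $\xi\,d\theta$ and $\xi\,d\sigma$, and hence so are all the fields in \eqref{ansatz}.

In case (b), $\dot R/R\to-|k|$, so $R\to0$. Writing $R=|z|^{|k|}e^{v}$, the equations near $\xi=0$ read:
\begin{align}
\frac{dm}{d\xi}=\frac{2(R^2-1)}{(1-\xi)^2}\, ,\qquad \frac{dv}{d\xi}=\sgn(k)\,\frac{m-k}{2\xi}\, ,\qquad R^2=\xi^{|k|}e^{2v}\, .
\end{align}
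The first shows that $m$ is $C^1$ up to $\xi=0$. If $m$ is $C^j$ with $j\geq1$, then $(m-k)/\xi$ is $C^{j-1}$, so $v$ and $R^2$ are $C^j$ and $m$ is $C^{j+1}$. Thus $m$ and $v$ are smooth in $\xi$. Rotating both blocks about $n$ through the angle $k\theta$ gives
\begin{align}
\alpha=\beta=(m-k)\,d\theta\, ,\qquad \varphi=\pm\psi=|z|^{|k|}e^{ik\theta}e^v\, ,
\end{align}
which are smooth at $z=0$. We therefore have two smooth connections on one $SO(3)$ bundle over $\R^4$, whose transition function around $\Sigma$ is this rotation. The bundle is trivial because $\R^4$ is contractible, and any global trivialisation gives smooth potentials. Equation \eqref{TSD} extends to the axis and to $\Sigma$ by continuity.

\subsection{Topological Numbers}

Since $*F=\bar F$, the charge density is the inner product of $F$ with $\bar F$. Inserting \eqref{Fred} and \eqref{Dphi} in \eqref{Sandk}, with $|w|^2=2$, and integrating over $S^2$ and $\theta$, we find:
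\begin{align}
S&=\int_0^\infty\Big[\frac{(1-R^2)^2}{\sinh^2\sigma}+2m^2R^2\Big]d\sigma\, , \label{action}\\
k&=\int_0^\infty\Big[\frac{(1-R^2)^2}{\sinh^2\sigma}+2m^2R^2\cos\chi\Big]d\sigma\, . \label{charge}
\end{align}
By \eqref{ODE}, the second integrand is the derivative of $m(1-R^2)$. So the charge is $m(\infty)$, which is the integer $k$ in case (b) and zero in case (c). The action is finite in both cases.

\section{Solutions in Every Topological Sector}

This section is devoted to (I). For non-zero charge, we start from closed-form solutions that are regular on the axis, and then modify $\chi$ near $\Sigma$. Zero charge is treated separately.

\subsection{Seed Solutions}

For real $\kappa\neq0$, set $c=|\kappa|+1$, $N=\max(-\kappa,0)$ and $T=\tanh c\sigma$. Consider
\begin{align}
m_\kappa=\frac cT-\coth\sigma-2NT\, ,\qquad R_\kappa^2=c\,(c+2NT^2)\,\frac{\sinh^2\sigma}{\sinh^2c\sigma}\, . \label{seed}
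\end{align}
Differentiation shows that the first equation of \eqref{ODE} holds. Also, $m_\kappa\to\kappa$ and $R_\kappa\to0$ as $\sigma\to\infty$.

\subsubsection*{The Usual Case: $\kappa>0$}

Here $\dot R_\kappa=-m_\kappa R_\kappa$, so we take $\chi_\kappa=0$. For integer $\kappa$ this is Witten's solution with coincident vortices. Non-integer values give self-dual fields of fractional charge, singular on $\Sigma$, of the kind found in \cite{FHP}. By \eqref{action} and \eqref{charge}, the action is $S_\kappa=\kappa$.

\subsubsection*{The Twisted Case: $\kappa<0$}

Let $P_\pm=-m_\kappa\pm\dot R_\kappa/R_\kappa$. The second equation of \eqref{ODE} asks for $P_\pm=-m_\kappa(1\pm\cos\chi)$. We have
\begin{align}
\frac{\dot R_\kappa}{R_\kappa}=\coth\sigma-\frac cT+\frac{2NcT(1-T^2)}{c+2NT^2}\, ,
\end{align}
and, using $c=N+1$,
\begin{align}
P_-&=\frac{2N(3N+1)\,T^3}{c+2NT^2}\, ,\nonumber\\
P_+&=\frac{2}{\sinh c\sigma}\Big(\frac{\sinh N\sigma}{\sinh\sigma}-\frac N{\cosh c\sigma}\Big)+\frac{2NcT(1-T^2)}{c+2NT^2}\, .
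\end{align}
The bracket is positive, because $\sinh N\sigma\geq N\sigma$ and $\sigma\cosh c\sigma>\sinh\sigma$. So $P_\pm>0$ for all $\sigma>0$, and \eqref{ODE} is solved by
\begin{align}
\chi_\kappa=2\arctan\sqrt{P_-/P_+}\, .
\end{align}
Both $P_\pm$ are odd and analytic at $\sigma=0$, where $P_-$ has a triple zero and $P_+$ a simple one. Hence $\chi_\kappa$ is odd and analytic there, and (a) holds. As $\sigma\to\infty$ we have $P_+\to0$ and $P_-\to2N$, so $\chi_\kappa\to\pi$.

Subtracting \eqref{charge} from \eqref{action}, the action of the seed is $\kappa+2\int(-m_\kappa)R_\kappa^2P_-\,d\sigma$. In terms of $T$, this is
\begin{align}
S_{-N}=-N+4N(3N+1)\int_0^1(-m_{-N})\,\sinh^2\sigma\;T\,dT\, . \label{Sk}
\end{align}
For $N=1$ we have $-m_{-1}=2T-\tanh\sigma$, and the substitution $T=\sin\phi$ gives
\begin{align}
S_{-1}=-1+8\int_0^{\pi/2}(1-3\cos^2\phi+2\cos^3\phi)\,d\phi=\frac{29}3-2\pi\, .
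\end{align}
For any $N\geq1$, we use $-m_{-N}\leq2NT$, which follows from $\coth\sigma\le c\coth c\sigma$, together with
\begin{align}
\sinh^2\sigma\leq\frac4{c^2}\sinh^2\frac{c\sigma}2=\frac2{c^2}\Big(\frac1{\sqrt{1-T^2}}-1\Big)\, .
\end{align}
These yield
\begin{align}
S_{-N}+N\leq\frac{16N^2(3N+1)}{(N+1)^2}\Big(\frac\pi4-\frac13\Big)<(12\pi-16)N\, ,
\end{align}
and so $S_{-N}<21N$.

\subsection{Non-zero Charge}

The seeds with $\kappa<0$ do not obey (b), and those with $\kappa>0$ are only the usual instantons. We deal with both points by inserting a stretch on which $\chi=\pi/2$, and then setting $\chi=\chi_\infty$. On this stretch $R$ is constant, so the action grows with its length while the charge hardly changes.

Fix an integer $k\neq0$ and a target action $S_*>S_k$. By dominated convergence, $S_\kappa$ is continuous in $\kappa$. So we can choose $0<\delta\leq\frac14$ such that $S_\kappa<S_*-\delta$ for all $\kappa$ in $I=[k-\delta,k+\delta]$. The limit $(m_\kappa,R_\kappa,\chi_\kappa)\to(\kappa,0,\chi_\infty)$ is uniform on $I$. Hence there is a $\sigma_0$ such that, for all $\kappa\in I$ and with $R_0=R_\kappa(\sigma_0)$,
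\begin{align}
|m_\kappa(\sigma_0)-\kappa|+(\coth\sigma_0-1)<\frac\delta2\, ,\qquad 24k^2R_0^2<\frac\delta2\, ,\qquad |\chi_\kappa-\chi_\infty|\leq\frac\pi2\ \text{ for }\sigma\geq\sigma_0\, . \label{choice}
\end{align}
Let $h$ be a smooth monotone function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $L\geq0$, we choose the free function to be
\begin{align}
\chi=\chi_\kappa+h(\sigma-\sigma_0)\Big(\frac\pi2-\chi_\kappa\Big)+h(\sigma-\sigma_0-1-L)\Big(\chi_\infty-\frac\pi2\Big)\, .
\end{align}
Let $(m,R)$ be the solution of \eqref{ODE} that agrees with the seed for $\sigma\leq\sigma_0$.

For $\sigma\geq\sigma_0$ we have $k\cos\chi\geq0$. As long as $m$ has the sign of $k$, it follows that $R$ does not increase. Then $R\leq R_0<1$ and $0\leq\dot m\leq1/\sinh^2\sigma$, and \eqref{choice} gives
\begin{align}
|m-\kappa|<\frac\delta2\, ,\qquad\text{and in particular}\qquad \frac12\leq|m|\leq2|k|\, . \label{mbound}
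\end{align}
So $m$ never changes sign, the solution exists for all $\sigma$, and $m(\infty)$ exists. Beyond $\sigma_0+L+2$ we have
\begin{align}
R^2\leq R_0^2\,e^{-(\sigma-\sigma_0-L-2)}\, .
\end{align}
These bounds are locally uniform in $(\kappa,L)$, so $m(\infty)$ and $S$ are continuous functions of $(\kappa,L)$.

At $L=0$, splitting \eqref{action} at $\sigma_0$ gives
\begin{align}
S\leq S_\kappa+(\coth\sigma_0-1)+24k^2R_0^2<S_*\, .
\end{align}
On the stretch $[\sigma_0+1,\sigma_0+1+L]$, $R$ is a constant no smaller than $e^{-2|k|}R_0$. Thus
\begin{align}
S\geq\tfrac12e^{-4|k|}R_0^2\,L\, ,
\end{align}
which exceeds $S_*$ for all $\kappa\in I$ at some $L=L_0$. Finally, by \eqref{mbound}, $m(\infty)-k$ is negative at $\kappa=k-\delta$ and positive at $\kappa=k+\delta$.

The Poincar\'e-Miranda theorem \cite{Kulpa} states that two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite edges, and the second on the other pair. Applied to $I\times[0,L_0]$, it gives a point with $L>0$ at which $m(\infty)=k$ and $S=S_*$. This solution obeys (a) and (b). Hence, it is a smooth solution on $\R^4$ with the prescribed charge and action.

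\subsection{Zero Charge}

Here we use \eqref{yform} directly. Let $g(s)=s/(1+s^2)$ and $s=y/L$. For $0<\varepsilon\leq1$ and large $L$, we take
\begin{align}
m=\varepsilon\Big[L\,g(s)-\frac{L^2}{L^2+1}\big(1-h(s-1)\big)\Big]\, . \label{zero}
\end{align}
This vanishes at $y=1$ and is positive for $y>1$. Since $dg/ds\geq-\frac18$, we have $1+m'\geq\frac78-O(1/L)>0$. To bound $\cos\chi$, define
\begin{align}
\Gamma(s)=\frac{s^2\,d^2g/ds^2}{2g\,(1+\varepsilon\,dg/ds)}=\frac{s^2(s^2-3)}{(1+s^2)^2+\varepsilon(1-s^2)}\, .
\end{align}
The denominator minus the numerator is $1+\varepsilon+(5-\varepsilon)s^2$, and their sum is $2s^4-(1+\varepsilon)s^2+1+\varepsilon$. Both are positive for $0\le\varepsilon\leq1$, so $|\Gamma|<1$. Then \eqref{yform} gives
\begin{align}
\cos\chi=\begin{cases}
\Gamma(s)\,\Big(1+\dfrac1y\Big)\,\dfrac{L^2+1}{L^2-y} & 1\leq y\leq L\, ,\\[2mm]
\Gamma(s)+O(1/L) & L\leq y\leq2L\, ,\\[1mm]
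\Gamma(s)\,(1-y^{-2}) & y\geq2L\, .
\end{cases}
\end{align}
Since $\Gamma(s)/s$ is bounded, the first line is also $\Gamma(s)+O(1/L)$, and all the error terms are uniform in $s$ and $\varepsilon$. By compactness, $|\Gamma|$ stays away from $1$ for $0\leq s\leq2$ and $0\leq\varepsilon\leq1$. Hence there is an $L_1$ such that $|\cos\chi|<1$ on $[1,\infty)$ for all $L\geq L_1$ and all $\varepsilon$, and we take $0<\chi<\pi$.

All three functions are smooth up to $y=1$, and $y=(1+\xi)/(1-\xi)$, so (c) holds. Near the axis, $m$ is odd and $R$ is even in $1/y=\tanh\sigma$, with $R\to1$. Moreover,
\begin{align}
1-\cos\chi=\frac{(5-\varepsilon)L^2+1}{y^2}+O(y^{-4})
\end{align}
is even and analytic in $1/y$, with a double zero. So $\chi$ is odd and analytic, and (a) holds.

In the variable $y$, the action reads:
\begin{align}
S=\int_1^\infty\Big[m'^2+\frac{2m^2(1+m')}{y^2-1}\Big]dy\, . \label{Sy}
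\end{align}
It is continuous in $(\varepsilon,L)$, and it is $O(\varepsilon^2)$ at fixed $L$. It is also at least $\varepsilon^2L\int_2^\infty(dg/ds)^2ds$, which is unbounded. Hence, every $S>0$ occurs at zero charge.

\subsection{The Moduli}

Each solution above has an open interval $J$ of values of $y$ on which $m\neq0$, $m'<0$ and $0<\chi<\pi$. For $k\neq0$ we take the stretch with $\chi=\pi/2$, where $m$ is linear in $y$. For $k=0$ we take an interval beyond $2L$. We may add to $m$ any smooth, $C^2$-small function with support in a fixed compact part of $J$, and redefine $R$ and $\chi$ there by \eqref{yform}. The result is another smooth solution of the same charge.

By \eqref{Fred}, the component of $F$ tangent to the two-spheres has norm $|1-R^2|=|m'|$. This is gauge invariant, so different small perturbations give inequivalent solutions.

It remains to hold the action fixed. The first variation of \eqref{Sy} vanishes for all such perturbations only if
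\begin{align}
(y^2-1)^2m''=2m\,(y^2-1+ym)\qquad\text{on } J\, .
\end{align}
On $J$, the function $m$ is either linear and non-zero, or equal to $\varepsilon L^2y/(L^2+y^2)$. An identity between these rational functions would extend to $y=\pm1$, and force them to vanish at both points, which is false. So the first variation is non-zero. Take any $(d+1)$-dimensional space of perturbations on which it does not vanish. The implicit function theorem then gives a $d$-parameter family with the same action, and $d$ is arbitrary.

Finally, these solutions have $S>|k|$. For $k\geq0$ this holds by construction, and for $k<0$ it follows from the next section. So both eigenmodes are present, and (I) is proved. Together with the diagonal instantons and the vacuum, it shows that the set of actions at charge $k\geq0$ is exactly $[k,\infty)$.

\section{The Full Dynamics}

The Scherk-Schwarz reduction of $E_7$ exceptional field theory in \cite{BSG} leads to \eqref{TSD} together with the Yang-Mills equations for $A$ and $\bar A$. In this section we find all the finite-action solutions of that system. We first recall two standard facts, and then combine them with the sign in \eqref{modes}.

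\subsection{Two Standard Facts}

For a self-dual or anti-self-dual form $G$, let $\det G$ be the determinant of its $3\times3$ matrix of coefficients in the basis $\eta^a$ or $\bar\eta^a$. It is gauge invariant, and it is odd in $G$.

The first fact is the Bochner formula \cite{BL}. If $A$ obeys the Yang-Mills equations, then $G=F^\pm$ is covariantly closed and co-closed. Commuting derivatives gives
\begin{align}
D_\lambda D_\lambda G_{\mu\nu}=-F_{\lambda\mu}\times G_{\nu\lambda}-F_{\lambda\nu}\times G_{\lambda\mu}\, .
\end{align}
On contracting with $G_{\mu\nu}$, the right side becomes $2F_{\lambda\mu}\cdot(G_{\mu\nu}\times G_{\nu\lambda})$. By \eqref{quat}, the form in brackets has the same duality as $G$, so $F$ may be replaced by $G$. Using $\operatorname{tr}(\eta^a\eta^b\eta^c)=4\epsilon^{abc}$, we obtain:
\begin{align}
\Delta|G|^2=D_\lambda G_{\mu\nu}\cdot D_\lambda G_{\mu\nu}+48\det G\, . \label{Bochner}
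\end{align}
A non-negative, integrable, subharmonic function on $\R^4$ vanishes, by the mean value inequality on large balls. So a non-flat instanton or anti-instanton of finite action cannot have $\det F\equiv0$. Such a field is real analytic in a local Coulomb gauge, and so
\begin{align}
\det F\neq0\quad\text{on a dense subset of }\R^4\, . \label{dense}
\end{align}

The second fact is a case of the criterion for a curvature to determine its potential \cite{DT,Roskies}. For a colour-valued one-form $\Phi$, at any point,
\begin{align}
\Phi\times G=0\quad\text{and}\quad\det G\neq0\qquad\Longrightarrow\qquad\Phi=0\, . \label{copy}
\end{align}
To see this, rotate colour space and spacetime so that $G^a=\lambda_a\eta^a$, with no sum (or the same with $\bar\eta^a$), and put $v^a=\Phi^a/\lambda_a$. The Hodge dual of $\Phi\times G=0$ reads $\eta^bv^a=\eta^av^b$. For $a\neq b$, multiplying by $\eta^a\eta^b$ gives $\eta^av^a=-\eta^bv^b$, again with no sum. Three vectors that are pairwise opposite must vanish.

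\subsection{Solutions to the Full System}

Let $A,\bar A$ have finite action, and obey both \eqref{TSD} and the Yang-Mills equations. We apply \eqref{Bochner} to $F^-$ with the connection $A$, and to $\bar F^-=-F^-$ with the connection $\bar A$. The left sides agree, while the determinants are opposite. Adding the two equations gives
\begin{align}
\Delta|F^-|^2\geq0\, , \label{sub}
\end{align}
and so $F^-=0$. Thus $F=\bar F$ is self-dual. Subtracting the two Bianchi identities gives $(\bar A-A)\times F=0$. Unless $F=0$, equations \eqref{dense} and \eqref{copy} then imply that $A=\bar A$ on a dense set, and hence everywhere.

This proves (III). Conversely, every diagonal instanton solves the full system. Its non-flat finite-action solutions are therefore given precisely by the ADHM construction \cite{ADHM}.

\subsection{The Anti-instanton Eigenspace}

We can now settle the case left open in section 2.3 of \cite{BSG}. If $F^+=0$, then $A$ and $\bar A$ are both anti-self-dual, so they obey the Yang-Mills equations automatically. At finite action, \eqref{sub} then gives $F=0$. This is the first part of (II), and it shows that $S>|k|$ whenever $k<0$.

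In fact, the obstruction is local. Let $A$ be any non-flat anti-instanton of finite action, and suppose that $\bar F=-F$ on some open set, however small. The Bianchi identities again give $(\bar A-A)\times F=0$. By \eqref{dense} and \eqref{copy}, $\bar A=A$ on that set. Then $F=-F$ there, contradicting \eqref{dense}. Hence, minus the field strength of an anti-instanton is not a field strength on any open set.

\section{Discussion}

Twisted self-duality on its own keeps little of the rigidity of self-duality. The action is not quantised, there is no gap above the vacuum, and the moduli are functions. A count of equations suggests why: \eqref{TSD} imposes $18$ conditions on $24$ functions, and only $3$ of the remaining $6$ are gauge. The angle $\chi$ is what is left of this freedom in our ansatz. Imposing the Yang-Mills equations removes it completely.

Several questions remain. We have not found the least action at negative charge. For $k=-1$, we know only that the infimum is greater than $1$ and at most $\frac{29}{3}-2\pi$, and our argument gives no explicit value for $\delta_k$. It would also be interesting to construct solutions with separated centres, and to treat other gauge algebras. One step carries over at once. If $\mathcal J$ is an orthogonal involutive automorphism of any compact Lie algebra, then $\mathcal F^-$ lies in its $-1$ eigenspace, on which the cubic term of the Bochner formula vanishes. So a twisted self-dual Yang-Mills field of finite action on $\R^4$ is always self-dual. Finally, our proof of (III) uses the flat external metric, and says nothing about the full exceptional field theory with gravity included.

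\section{Appendix: The Gap at Negative Charge}

We prove the second part of (II). We use Uhlenbeck's theorem \cite{Uhl82}: there are constants $\varepsilon_0$ and $C$ such that a connection on a unit ball with $\|F\|_{L^2}^2\leq\varepsilon_0$ has a gauge in which $d^*A=0$ and $\|A\|_{W^{1,2}}\leq C\|F\|_{L^2}$. The convergence argument is the standard one for instantons, see chapter 4 of \cite{DK}.

Suppose that $k<0$, and that $(A_j,\bar A_j)$ are solutions of charge $k$ whose actions tend to $|k|$. By \eqref{Sandk}, $\|F_j^+\|_{L^2}\to0$, while $\|F_j\|_{L^2}^2$ is bounded and at least $16\pi^2$. Fix a small $\varepsilon_1\le\varepsilon_0$. The supremum of $\int|F_j|^2$ over balls of a given radius is attained, is continuous in the radius, and tends to zero with it. So after a translation and a dilation we may assume that
\begin{align}
\sup_x\int_{B_1(x)}|F_j|^2=\int_{B_1(0)}|F_j|^2=\varepsilon_1\, . \label{norm}
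\end{align}

Cover $\R^4$ by countably many open unit balls, and put $A_j$ in Uhlenbeck's gauge on each. A diagonal subsequence converges on each ball, weakly in $W^{1,2}$ and strongly in $L^2$. The difference $u=A_j-A_l$ obeys
\begin{align}
d^*u=0\, ,\qquad (du)^+=F_j^+-F_l^+-\tfrac12\big((A_j+A_l)\times u\big)^+\, .
\end{align}
Let $\zeta$ be a cut-off function supported in the ball. The elliptic estimate for $d^*\oplus d^+$, with the H\"older and Sobolev inequalities, gives
\begin{align}
\|\nabla(\zeta u)\|_{L^2}\leq C_\zeta\big(\|F_j^+\|_{L^2}+\|F_l^+\|_{L^2}+\|u\|_{L^2}\big)+C'\sqrt{\varepsilon_1}\,\|\nabla(\zeta u)\|_{L^2}\, ,
\end{align}
with $C'$ universal. For small $\varepsilon_1$ the last term can be absorbed, so the convergence is strong in $W^{1,2}_{\rm loc}$. The limit is anti-self-dual and in Coulomb gauge, and is therefore smooth \cite{DK}.

Since $|\bar F_j|=|F_j|$ and $\bar F_j^+=F_j^+$, the same argument applies to $\bar A_j$, in its own Coulomb gauge. The two gauges are unrelated, but the identities
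\begin{align}
|F_j|^2=|\bar F_j|^2\, ,\qquad \det F_j^-=-\det\bar F_j^-
\end{align}
are invariant under independent gauge transformations. Along a further subsequence the curvatures converge almost everywhere, so these identities hold in the limit.

Let $\mathcal E$ be the limit of $|F_j|^2$ in $L^1_{\rm loc}(\R^4)$. On each ball, we add the Bochner formulae \eqref{Bochner} for the two limiting connections, and find $\Delta\mathcal E\geq0$. By Fatou's lemma $\mathcal E$ is integrable, so it vanishes. But \eqref{norm} gives $\int_{B_1(0)}\mathcal E=\varepsilon_1$, a contradiction. Hence, the infimum of the action at charge $k$ is strictly greater than $|k|$.

\end{document}
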